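\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\GT}{\mathrm{G}_T}
\newcommand{\Grass}{\mathrm{Grass}}
\newcommand{\SG}{\mathrm{SGrass}(T)}
\newcommand{\V}{\mathbb V}
\newcommand{\In}{\mathrm{In}}
\newcommand{\cha}{\operatorname{char}}

\title{The homology groups of the family $\GT$ of graded\\ quotients of $k[x,y]$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GT$ be the projective variety of graded ideals $I\subset R=k[x,y]$ for which the Artinian algebra $R/I$ has a given Hilbert function $T$. A.~Iarrobino and J.~Yam\'eogo proved that $\GT$ is birational to a product $\SG$ of small Grassmannians, and that over $\mathbb C$ their hook code identifies the integral homology groups of the two varieties, compatibly with duality. We give a short, self-contained proof. The cells of $\GT$ are parametrized by row reduction in the colon ideal $(I:x)$, without syzygies or torus actions. A monomial ideal is recorded as a single word, and both the bijectivity and the duality of the hook code are read from its two-letter subwords.
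\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field and $R=k[x,y]$. The Hilbert function of a nonzero graded Artinian quotient of $R$ has the form
\begin{equation}
T=(1,2,\ldots,\mu,t_\mu,\ldots,t_j,0),\qquad \mu\ge t_\mu\ge\cdots\ge t_j>0 .
\end{equation}
The graded ideals $I$ with $H(R/I)=T$ form a closed subset $\GT$ of a product of Grassmannians of the spaces $R_i$; we give it the reduced structure. Put $\delta_i=t_{i-1}-t_i$ and
\begin{equation}
\SG=\prod_{i=\mu}^{j}\Grass(\delta_{i+1},\,1+\delta_i+\delta_{i+1}),
\end{equation}
where $\Grass(c,n)$ parametrizes the subspaces of codimension $c$ in $k^n$.

Both varieties are divided into cells. Let $\mathcal P(T)$ be the set of monomial ideals in $\GT$. For $E\in\mathcal P(T)$, the cell $\V(E)$ consists of the ideals with initial ideal $E$. The Schubert cells $\Omega(Q)$ of $\SG$ are indexed by the set $\mathcal Q(T)$ of sequences $Q=(Q_\mu,\ldots,Q_j)$ of partitions, where $Q_i$ fits in a box with $\delta_{i+1}$ rows of length $1+\delta_i$. The \emph{hook code} $\mathcal D(E)$ is a sequence of partitions counting those hooks in the diagram of $E$ whose arm is one longer than their leg (Definition~\ref{def:code}). We write $E^\wedge$ for the ideal obtained from $E$ by exchanging $x$ and $y$, and $Q^c$ for the sequence of complements of the $Q_i$ in their boxes. As in \cite{IY}, $H^*$ is integral homology graded by codimension.

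We prove the main theorem of A.~Iarrobino and J.~Yam\'eogo \cite[Theorem~3.28]{IY}, which is part (iii) below, together with the facts on which it rests.

\begin{uthm}\leavevmode
\begin{enumerate}
\item[(i)] The hook code is a bijection $\mathcal D:\mathcal P(T)\to\mathcal Q(T)$, and $\mathcal D(E^\wedge)=\mathcal D(E)^c$.
\item[(ii)] There is a bijection $\Phi:\GT\to\SG$ that maps each cell $\V(E)$ isomorphically onto $\Omega(\mathcal D(E))$. If $\cha k=0$ or $\cha k>j$, then $\GT$ is smooth and irreducible, and on its open cell $\Phi$ is the birational map of \cite{IY}.
\item[(iii)] Let $k=\mathbb C$. The rule $[\overline{\V(E)}]\mapsto[\overline{\Omega(\mathcal D(E))}]$ defines an isomorphism of graded abelian groups
\[
\tau:H^*(\GT)\longrightarrow H^*(\SG).
\]
It carries the involution $E\mapsto E^\wedge$ of the cell basis to the involution $Q\mapsto Q^c$ of the Schubert basis.
\end{enumerate}
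\end{uthm}

Iarrobino showed in \cite{I} that $\GT$ is smooth and irreducible. L.~G\"ottsche \cite{Go} found its cell decomposition by the torus action method of A.~Bia\l ynicki-Birula \cite{BB} and of G.~Ellingsrud and S.~A.~Str\o mme \cite{ES}. The proof in \cite{IY} parametrizes the cells by analyzing the relations among standard generators, and it quotes (i) from a separate combinatorial paper.

Each half of that proof has since been treated in other ways. A.~Conca and G.~Valla \cite{CV} parametrize the cells by Hilbert--Burch matrices. J.~Huang, A.~Senger, P.~Wear and T.~Wu \cite{HSWW} count partitions by difference-one hooks using the Eulerian tours of N.~Loehr and G.~Warrington \cite{LW}. A.~Buryak \cite{Bu}, who allows more general gradings, combines the tangent weights of the smooth Hilbert scheme and the theorem of Bia\l ynicki-Birula with a bijection built by removing rows. That $\V(E)$ is naturally a product of Schubert cells was shown by N.~Altafi, Iarrobino, L.~Khatami and Yam\'eogo \cite{AIKY}.

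Thus the statements here are known, and our contribution is a shorter route to them. It has three steps.
\begin{itemize}
\item An ideal $I$ amounts to the ideal $J=(I:x)$ and one form $f$, and the only condition on $f$ beyond its normalization is that $f\in J$. Row reduction in $J$ then gives the parameters of the cell.
\item The degrees at which the successive columns enter $E$ form a word. One subtraction expresses the hooks of difference $1$ and $-1$ in terms of this word.
\item These words are built by inserting one letter value at a time, and the choices made for different values are independent.
\end{itemize}
We use no syzygies, tangent spaces, torus actions or Eulerian tours. Beyond linear algebra and the Schubert cells of a Grassmannian, the only result we quote is that a paving by affine spaces gives a basis of homology. The sources of the individual ideas are given in the historical remarks below.

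In Section~\ref{sec:cells} we parametrize the cells (Theorem~\ref{thm:cell}). In Section~\ref{sec:code} we prove part (i) (Theorem~\ref{thm:code}). Section~\ref{sec:small} gives part (ii) (Propositions~\ref{prop:phi} and~\ref{prop:bir}), and Section~\ref{sec:hom} gives part (iii) (Theorem~\ref{thm:hom}).

\section{The cells of $\GT$ and their parameters}\label{sec:cells}

In Section~\ref{sec:hooks} we define the cells and the hooks. In Section~\ref{sec:param} we show that a cell is an affine space with one coordinate for each hook of difference one. Here $E$ may be any monomial ideal of finite colength, and the characteristic is arbitrary.

\subsection{Initial ideals and hooks}\label{sec:hooks}

List the monomials of degree $i$ in the order $y^i,xy^{i-1},\ldots,x^i$. The initial monomial of a nonzero form is the first monomial occurring in it. The initial monomials of the forms in a graded ideal $I$ span a monomial ideal $\In(I)$ with the same Hilbert function. Row reduction gives the following fact.
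\begin{equation}\label{eq:row}
\parbox{0.82\textwidth}{A form in $I_i$ can be given arbitrary coefficients on the monomials of $\In(I)_i$, and these coefficients determine it.}
\end{equation}
Let $\V(E)$ be the set of graded ideals with $\In(I)=E$. It is the intersection of the variety of ideals with a product of Schubert cells in the Grassmannians of the $R_i$. In particular, the reduced echelon basis of $I_i$ depends regularly on $I\in\V(E)$.

\begin{definition}
The \emph{diagram} of $E$ is the set of monomials outside $E$, with $x^ay^b$ placed in column $a$ and row $b$. Let $q_a$ be the height of column $a$, so that $x^ay^{q_a}$ is the first monomial of $E$ in that column, and put
\[
d_a=a+q_a .
\]
A \emph{hand} is a monomial $\nu\notin E$ with $x\nu\in E$. Each monomial of the diagram is the corner of a \emph{hook}, whose hand is the last monomial of the diagram in its row and whose \emph{foot} is the last one in its column. The \emph{difference} of the hook is $\deg(\text{hand})-\deg(\text{foot})$, which equals its arm length minus its leg length.
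\end{definition}

A hook with corner in column $a$ is determined by its hand, which can be any hand divisible by $x^a$. Its foot has degree $d_a-1$. Hence:
\begin{equation}\label{eq:hooks}
\parbox{0.82\textwidth}{The hooks of difference $e$ in column $a$ correspond to the hands of degree $d_a-1+e$ that are divisible by $x^a$.}
\end{equation}

\subsection{Parameters for $\V(E)$}\label{sec:param}

\begin{definition}
For $I\in\V(E)$, let $f_a(I)$ be the unique form in $I$ whose only term lying in $E$ is $x^ay^{q_a}$. The \emph{parameter} of $I$ at the difference-one hook in column $a$ with hand $\nu$ is the coefficient of $\nu$ in $f_a(I)$.
\end{definition}

\begin{theorem}\label{thm:cell}
The parameters give an isomorphism from $\V(E)$ onto the affine space with one coordinate for each difference-one hook of $E$.
\end{theorem}

\begin{proof}
We use induction on the colength; if $E=R$, the cell is a point. Otherwise put $q=q_0$ and $E'=(E:x)$. The diagram of $E'$ is that of $E$ with column $0$ removed, and $E=xE'\oplus k[y]y^q$. Consider the pairs $(J,f)$ in which $J\in\V(E')$, $f\in J_q$, and $y^q$ is the only term of $f$ lying in $E$. We claim that
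\begin{equation}\label{eq:pair}
I\longmapsto\bigl((I:x),\,f_0(I)\bigr),\qquad (J,f)\longmapsto xJ\oplus k[y]f
\end{equation}
are inverse bijections between $\V(E)$ and the set of these pairs.

A form is divisible by $x$ exactly when its initial monomial is. So $\In(I:x)=E'$ for $I\in\V(E)$, and since $I\subset(I:x)$, the first rule gives a pair. Conversely, for any pair we have $xf\in xJ$, so $xJ\oplus k[y]f$ is an ideal. It meets $(x)$ in $xJ$ and has initial ideal $xE'\oplus k[y]y^q=E$, so the first rule recovers $(J,f)$ from it. If the pair came from $I$, this ideal lies in $I$ and has the same initial ideal, so it equals $I$. This proves the claim.

The monomials of $E'$ outside $E$ are exactly the hands of $E$. By \eqref{eq:row} applied to $J$, choosing $f$ therefore means choosing an arbitrary coefficient on each hand of degree $q=d_0$. By \eqref{eq:hooks}, these are the parameters in column $0$. For $a\ge1$ we have $f_a(I)=xf_{a-1}(J)$, so the remaining parameters of $I$ are the parameters of $J$. By induction the parameter map is bijective.

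It is regular because $f_a(I)$ belongs to the reduced basis of $I_{d_a}$. For the inverse, the reduced bases of the $J_i$ are polynomial in the parameters, by induction. So is $f$, which is a combination of the reduced basis of $J_q$ whose coefficients are $0$, $1$ or parameters. Then \eqref{eq:pair} supplies a basis of each $I_i$ that is polynomial in the parameters.
\end{proof}

\noindent\textbf{Historical remark.} Induction from $I$ to $(I:x)$ goes back to J.~Brian\c con \cite{Br} and Yam\'eogo \cite{Y}, and both the induction and the parameters are those of \cite[Theorem~3.12]{IY}. Working with the whole ideal $J$, in place of a list of generators, removes the need to examine relations.

\section{The hook code and the homology of $\GT$}

We now fix $T$. We first describe the hook code through a word attached to $E$. That description lets us write the parameters of an ideal into echelon matrices, which gives the map to $\SG$ and then the homology groups.

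\subsection{The column word and the hook code}\label{sec:code}

\begin{definition}\label{def:code}
Let $E\in\mathcal P(T)$ and $\mu\le i\le j$. For each hand of degree $i$, count the difference-one hooks having that hand. These numbers are the parts of a partition $Q_i(E)$, zero parts being immaterial. The \emph{hook code} is $\mathcal D(E)=(Q_\mu(E),\ldots,Q_j(E))$.

The \emph{column word} of $E$ is $d_0d_1\cdots d_{j+1}$. We write $w_i$ for its subword formed by the letters $i$ and $i+1$.
\end{definition}

Since $E\supset R_{j+1}$, all letters are at most $j+1$ and the last letter is $j+1$. For $0\le i\le j+1$, column $b$ contains a monomial of $E_i$ exactly when $d_b\le i$. Thus
\begin{equation}\label{eq:count}
\#\{\text{monomials of $E_i$ divisible by $x^a$}\}=\#\{b\ge a: d_b\le i\}.
\end{equation}
Taking $a=0$, the letter $i$ occurs $\dim E_i-\dim E_{i-1}$ times. This is $0$ for $i<\mu$ and $1+\delta_i$ for $\mu\le i\le j+1$.

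Call a word \emph{admissible} if it ends in $j+1$ and no letter exceeds its predecessor by more than one. The second condition says that $q_{a+1}\le q_a$, so column words are admissible. Conversely, an admissible word with the above multiplicities has $j+2$ letters, and the numbers $d_a-a$ decrease weakly to $0$. They are the column heights of a monomial ideal containing $R_{j+1}$, which lies in $\mathcal P(T)$ by \eqref{eq:count}. So $\mathcal P(T)$ is identified with the set of admissible words having these multiplicities.

\begin{lemma}\label{lem:insert}
The map $E\mapsto(w_\mu,\ldots,w_j)$ is a bijection from $\mathcal P(T)$ to the set of sequences in which $w_i$ is any arrangement of $1+\delta_i$ letters $i$ and $1+\delta_{i+1}$ letters $i+1$ that ends in $i+1$.
\end{lemma}

\begin{proof}
Let $i\le j$. A word in the letters $i,\ldots,j+1$ is admissible if and only if every maximal run of letters $i$ is directly followed by $i+1$, and erasing the letters $i$ leaves an admissible word. So each admissible word is built, in exactly one way, from a string of letters $j+1$ by inserting the letters $j,j-1,\ldots,\mu$ in turn. At step $i$ we choose freely how to distribute the letters $i$ directly in front of the letters $i+1$. This choice is exactly what $w_i$ records.
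\end{proof}

\begin{lemma}\label{lem:hooks}
Let $\mu\le i\le j$.
\begin{enumerate}
\item[(a)] If $d_a=i$, the number of hooks of difference $1$ in column $a$ is one less than the number of letters $i+1$ to the right of position $a$.
\item[(b)] If $d_a=i+1$, the number of hooks of difference $-1$ in column $a$ is the number of letters $i$ to the right of position $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hands are the monomials $\nu$ with $x\nu\in E$, less those with $\nu\in E$. By \eqref{eq:count}, the number of hands of degree $l\le j$ divisible by $x^a$ is therefore
\[
\#\{b>a: d_b\le l+1\}-\#\{b\ge a: d_b\le l\}.
\]
This equals $\#\{b>a:d_b=l+1\}$, diminished by one if $d_a\le l$. By \eqref{eq:hooks}, the choice $l=d_a$ gives (a) and the choice $l=d_a-2$ gives (b).
\end{proof}

\begin{theorem}\label{thm:code}
Let $w_i'$ be $w_i$ without its last letter. The parts of $Q_i(E)$ are the numbers of letters $i$ to the left of the various letters $i+1$ of $w_i'$. The parts of $Q_i(E^\wedge)$ are the numbers of letters $i$ to their right. Consequently $\mathcal D:\mathcal P(T)\to\mathcal Q(T)$ is a bijection, and $\mathcal D(E^\wedge)=\mathcal D(E)^c$.
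\end{theorem}

\begin{proof}
By \eqref{eq:hooks}, the difference-one hooks with a hand of degree $i$ lie in the columns $a$ with $d_a=i$. Number the hands of degree $i$ from the right, and do the same for the letters $i+1$ of $w_i'$. By Lemma~\ref{lem:hooks}(a), such a column $a$ forms a hook with the $s$-th hand exactly when position $a$ lies to the left of the $s$-th letter $i+1$. We obtain a bijection
\begin{equation}\label{eq:match}
\left\{\begin{array}{c}\text{difference-one hooks}\\ \text{with hand of degree $i$}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{pairs in $w_i'$ of a letter $i$ and}\\ \text{a letter $i+1$ to its right}\end{array}\right\},
\end{equation}
under which hooks share a hand exactly when the pairs share their letter $i+1$. This describes $Q_i(E)$.

The difference-one hooks of $E^\wedge$ with a given hand of degree $i$ are the transposes of the hooks of $E$ of difference $-1$ with a given foot of degree $i$. These lie in one column $a$ with $d_a=i+1$. So Lemma~\ref{lem:hooks}(b) describes $Q_i(E^\wedge)$; the last letter of $w_i$ contributes nothing.

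An arrangement of $1+\delta_i$ letters $i$ and $\delta_{i+1}$ letters $i+1$ is determined by its left counts, and these form an arbitrary partition in the box. Hence $\mathcal D$ is a bijection by Lemma~\ref{lem:insert}. At each letter $i+1$ the left and right counts add up to $1+\delta_i$, so $Q_i(E)$ and $Q_i(E^\wedge)$ are complementary.
\end{proof}

\noindent\textbf{Historical remark.} Up to normalization, the column word is the sequence used by J.~Goldman, J.~Joichi and D.~White \cite{GJW} to study rook equivalence of Ferrers boards, and it is the area sequence of a Dyck path. The insertion in Lemma~\ref{lem:insert} is the classical one behind the zeta map; see \cite{AKOP} and \cite[Chapter~3]{H}. Lemma~\ref{lem:hooks} takes the place of the count of inversions in Eulerian tours in \cite{LW,HSWW}. The statement in \cite[Theorem~3.27]{IY} also compares two partial orders. That comparison, which is corrected in \cite[\S2.2]{AIKY}, plays no part in the homology theorem.

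\subsection{The map to the small Grassmannians}\label{sec:small}

A point of $\Grass(c,r+c)$ is the row space of a unique reduced echelon matrix with $r$ rows. Counting the pivots to the left of each of the $c$ non-pivot columns gives a partition, which determines the pivot positions. The Schubert cell of this partition is the affine space of all such matrices. It has one free entry for each pair of a pivot column and a non-pivot column to its right.

\begin{definition}
Let $I\in\V(E)$. Index the columns of a reduced echelon matrix by the letters of $w_i'$, and put the pivots at the letters $i$. By \eqref{eq:match}, its free entries correspond to the difference-one hooks with hand of degree $i$. Fill each with the parameter of $I$ at that hook. Let $\Phi_i(I)$ be the row space, and put $\Phi=(\Phi_\mu,\ldots,\Phi_j)$.
\end{definition}

\begin{example}
Let $T=(1,2,3,2,1)$ and $E=(y^3,x^2y,x^5)$. The column heights are $3,3,1,1,1,0$, so the column word is $343455$. Thus $w_3'=343$, $w_4'=445$ and $\mathcal D(E)=((1),(2))$. The cell consists of the ideals
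\[
I=\bigl(y^3+\alpha xy^2+(\beta-\alpha\gamma^2)x^3,\ x^2y+\gamma x^3,\ x^5\bigr),
\]
for which $f_1=xy^3+\beta x^4$ and $f_3=x^3y+\gamma x^4$. The two matrices are
\[
\begin{pmatrix}1&\alpha&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&\beta\\0&1&\gamma\end{pmatrix}.
\]
\end{example}

\begin{proposition}\label{prop:phi}
The map $\Phi:\GT\to\SG$ is a bijection, and it restricts to an isomorphism $\V(E)\cong\Omega(\mathcal D(E))$ for every $E\in\mathcal P(T)$.
\end{proposition}

\begin{proof}
Every difference-one hook has a hand of degree $d_a$ for some $a$, and this degree lies between $\mu$ and $j$. So each parameter fills exactly one free entry. Theorem~\ref{thm:cell} now gives the isomorphism on each cell, and Theorem~\ref{thm:code} shows that every Schubert cell is reached exactly once.
\end{proof}

Let $E_0\in\mathcal P(T)$ be the ideal whose column word is weakly increasing. In degree $i$ it is spanned by the first $i+1-t_i$ monomials, those of $y$-degree at least $t_i$. Hence $\V(E_0)$ is open in $\GT$. The monomials $x^ay^{q_a}$ of degree $i$ have $y$-degrees $t_i,\ldots,t_{i-1}$, and the hands of degree $i$ have $y$-degrees $t_{i+1},\ldots,t_i-1$. So for $I\in\V(E_0)$, the space $\Phi_i(I)$ consists of the forms in $I_i$ of $y$-degree at most $t_{i-1}$, taken modulo the monomials of $y$-degree less than $t_{i+1}$. This is the map $\mathcal G_i$ of \cite[\S3.2]{IY}.

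\begin{proposition}\label{prop:bir}
If $\cha k=0$ or $\cha k>j$, then $\GT$ is smooth and irreducible, and the restriction of $\Phi$ to $\V(E_0)$ is a birational map from $\GT$ to $\SG$.
\end{proposition}

\begin{proof}
We use the classical general position argument (compare \cite{I}). Let $I\in\GT$ and $\mu\le i\le j$. Set $y=1$ in the reduced basis of $I_i$, obtaining polynomials with orders $e_1<\cdots<e_r\le j$ at $x=0$. Their Wronskian is nonzero, since its lowest coefficient is $\prod_{s<t}(e_t-e_s)$. If $c$ is not a root of it, no nonzero form in $I_i$ is divisible by $(x-cy)^r$. So for all but finitely many $c$, the substitution $x\mapsto x+cy$ moves $I$ into $\V(E_0)$.

Thus $\GT$ is covered by translates of the open affine space $\V(E_0)$, and it is an image of $\mathbb A^1\times\V(E_0)$. It is therefore smooth and irreducible. Finally, $\Phi$ maps $\V(E_0)$ isomorphically onto the open Schubert cell.
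\end{proof}

\subsection{The homology groups}\label{sec:hom}

We use the following standard consequence of the exact sequence of Borel--Moore homology \cite[Appendix~B, Lemma~6]{F}. Suppose a complex projective variety $X$ has a filtration by closed algebraic subsets $\emptyset=X_0\subset\cdots\subset X_m=X$ in which each $X_s\setminus X_{s-1}$ is isomorphic to an affine space. Then the classes of the closures of these affine spaces form a $\mathbb Z$-basis of the homology of $X$.

\begin{theorem}\label{thm:hom}
Let $k=\mathbb C$. The rule $\tau[\overline{\V(E)}]=[\overline{\Omega(\mathcal D(E))}]$ defines an isomorphism of graded groups $H^*(\GT)\cong H^*(\SG)$ that carries $E\mapsto E^\wedge$ to $Q\mapsto Q^c$. In particular, the Poincar\'e polynomial of $\GT$ is the product of Gaussian binomial coefficients
\[
\prod_{i=\mu}^{j}\genfrac{[}{]}{0pt}{}{1+\delta_i+\delta_{i+1}}{\delta_{i+1}}_{z^2}.
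\]
\end{theorem}

\begin{proof}
Adding the Schubert cells of a product of Grassmannians one at a time, in order of increasing dimension, gives a filtration of the required kind. This applies to $\SG$, and also to the product of Grassmannians containing $\GT$. Intersect the latter filtration with $\GT$. The nonempty differences are the $\V(E)$, which are affine spaces by Theorem~\ref{thm:cell}.

So the classes $[\overline{\V(E)}]$ and $[\overline{\Omega(Q)}]$ are bases of the two homology groups. By Proposition~\ref{prop:phi}, $\tau$ is a bijection between these bases that preserves dimension, and hence codimension. The assertion about the involutions is Theorem~\ref{thm:code}.
\end{proof}

\begin{remark}
The abstract of \cite{IY} describes $\tau$ as induced by the birational map, and \cite[Theorem~3.28]{IY} makes this precise through the hook code, as we have done. One cannot instead use the closure of the graph of the birational map as a correspondence.

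To see this, take $T=(1,2,2,2,1)$. An ideal is given by a form $uy^2+vxy+sx^2$ spanning $I_2$ and a functional $F$ with kernel $I_4$. With $F_l=F(x^{4-l}y^l)$, the equations are $uF_{l+2}+vF_{l+1}+sF_l=0$ for $l=0,1,2$. So $\GT\subset\mathbb P^2\times\mathbb P^4$ is a $\mathbb P^1$-bundle over $\mathbb P^2$, on which the two hyperplane classes $\zeta,\eta$ are independent. The birational map is $([u:v],[F_0:F_1:F_2])$, and its inverse is given by
\begin{gather*}
s=-\frac{uF_2+vF_1}{F_0},\qquad
F_3=\frac{uF_1F_2+v(F_1^2-F_0F_2)}{uF_0},\\
F_4=\frac{u^2F_2^2-v^2(F_1^2-F_0F_2)}{u^2F_0}.
\end{gather*}
Clearing denominators shows that the correspondence sends $\zeta$ and $\eta$ to the classes of bidegrees $(1,1)$ and $(2,2)$. It therefore kills $\eta-2\zeta$.
\end{remark}

\end{document}
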